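\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\mbd}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iot}{\int_{\Omega_T}}
\newcommand{\po}{\partial\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\ua}{u^\alpha}
\newcommand{\uat}{u^{\frac{\alpha}{2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[A Short Existence Proof]{A Short Existence Proof for a Class of Fourth-Order Nonlinear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existence, Fourth-order degenerate parabolic equations, Thin-film equation, Entropy variable, Galerkin method.}
\subjclass{35D30, 35A01, 35K25}

\begin{abstract}
We give a short proof of the existence theorems of Liu and Xu for the equation
$$\partial_tu+\mbd\left[u^n\nabla\left(u^{\alpha-1}\Delta\ua\right)\right]=0$$
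on a bounded convex domain in any dimension. Positive approximate solutions come from an ordinary differential equation for the entropy variable. Conservation of mass and one entropy estimate then suffice to pass to the limit, for a wider range of $n$ than in the original theorems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Fix $T>0$ and a bounded convex domain $\Omega\subset\mathbb{R}^N$. Its boundary is Lipschitz, so the outer unit normal $\nu$ exists a.e.\ on $\po$. Write $\Omega_T=\Omega\times(0,T]$ and $\Sigma_T=\po\times(0,T]$. This paper is about non-negative solutions of
\begin{align}
\partial_tu+\mbd\left[u^n\nabla(u^{\alpha-1}\Delta\ua)\right]&=0&&\mbox{in $\Omega_T$,}\label{pde}\\
\nabla u\cdot\nu=u^n\nabla(u^{\alpha-1}\Delta\ua)\cdot\nu&=0&&\mbox{on $\Sigma_T$,}\\
u(\cdot,0)&=u_0&&\mbox{in $\Omega$.}\label{ic}
\end{align}
The choice $\alpha=1$ gives the thin-film equation \cite{BF}, and $n=1$, $\alpha=\frac12$ gives the quantum drift-diffusion equation \cite{GST,JM,JP}. Matthes, McCann and Savar\'e \cite{MMS} treated $n=1$, $\frac12\leq\alpha\leq1$ in the whole space and left $1<\alpha<\frac32$ open. Liu and Xu \cite{LX} obtained weak solutions of \eqref{pde}--\eqref{ic} for these $\alpha$ and for an interval of exponents $n$.

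The estimate behind their result takes two lines to derive formally. Let
\begin{equation}\label{G}
G(s)=\int_1^s\int_1^r\rho^{-n}d\rho\,dr\geq0.
\end{equation}
If $u$ is smooth and positive, the test function $G'(u)$ gives
\begin{equation}\label{formal}
\frac{d}{dt}\io G(u)dx+\io u^{\alpha-1}\Delta\ua\Delta u\,dx=0,
\end{equation}
and for $1\leq\alpha<\frac32$ the second integral controls $\io(\Delta\ua)^2dx$. The difficulty is to find approximate solutions that are positive and retain this estimate. We shall see that it can be done in finite dimensions, with \eqref{formal} kept as an identity. The outcome is the following theorem.

\begin{thm}\label{thm}
Suppose that $\Omega\subset\mathbb{R}^N$ is a bounded convex domain and that
\begin{enumerate}
\item[(H1)] $1\leq\alpha<\frac32$ and $1-\frac\alpha2<n<1+\frac1N$;
\item[(H2)] $u_0\in L^\infty(\Omega)$ and $\inf_\Omega u_0>0$.
\end{enumerate}
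Then \eqref{pde}--\eqref{ic} has a weak solution, that is, a function $u\geq0$ such that
\begin{enumerate}
\item[(C1)] $u\in L^{2\alpha+\frac4N}(\Omega_T)$, $\ua\in L^2(0,T;W^{2,2}(\Omega))$, and $\uat\in L^4(0,T;W^{1,4}(\Omega))$;
\item[(C2)] $\nabla\ua\cdot\nu=0$ a.e.\ on $\Sigma_T$;
\item[(C3)] whenever $\xi\in C^\infty(\overline{\Omega_T})$ satisfies $\xi(\cdot,T)=0$ and $\nabla\xi\cdot\nu=0$ a.e.\ on $\Sigma_T$,
\begin{multline}\label{weak}
-\iot u\,\partial_t\xi\,dxdt-\io u_0\,\xi(x,0)dx\\
+\iot\Delta\ua\left(\frac{2n}{\alpha}u^{n+\frac\alpha2-1}\nabla\uat\cdot\nabla\xi+u^{n+\alpha-1}\Delta\xi\right)dxdt=0.
\end{multline}
\end{enumerate}
\end{thm}

Both existence theorems of \cite{LX} are contained in this statement. They involve a number $\sigma$, which is $1$ for $N<4$, any number in $(0,1)$ for $N=4$, and $\frac4N$ for $N>4$. Theorem 1.1 of \cite{LX} covers $1\leq\alpha<\frac32$, $1\leq n<1+\frac\sigma4$, with $u\in L^{2\alpha+\sigma}(\Omega_T)$ in (C1). Theorem 1.2 of \cite{LX} covers $\alpha=1$, $\frac12<n<1+\frac\sigma4$. In every dimension $\sigma\leq\frac4N$.

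The proof in \cite{LX} is the only one we know for this range of parameters. It discretizes time, solves a regularized elliptic system by the Leray--Schauder theorem, and uses elliptic regularity to bound the solution from above and below. The regularizing terms then have to be controlled, which takes further test functions and further functional inequalities. Among later works, Georgiadis and Spirito \cite{GS} remove the upper bound on $\alpha$ when $n=1$ and the domain is the one-dimensional torus, and Matthes, Savar\'e and Schlichting \cite{MSS} construct a contraction semigroup for $n=1$, $\alpha=\frac12$ on convex domains.

Our approach adds no term to the equation. We replace $G$ by $G_j(s)=G(s)+\frac1j(s^2+s^{-1})$, replace the mobility $s^n=1/G''(s)$ by $1/G_j''(s)$, and apply the Galerkin method to $w=G_j'(u)$. Three observations make this work. First, $G_j'$ maps $(0,\infty)$ onto $\mathbb{R}$, so $u$ is positive by definition, and $w$ is exactly the test function needed for \eqref{formal}. Second, $|G_j'|^{1/2}$ is bounded by a multiple of $G_j$, so the entropy itself keeps the Galerkin system from blowing up. Third, we never test with $\Delta w$ and have no need of eigenfunctions. The Galerkin spaces can be spanned by the test functions themselves, and no elliptic regularity theory enters. Apart from standard facts of analysis, such as the Gagliardo--Nirenberg inequality, Rellich's theorem and the Brouwer degree, everything we use is proved below.

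Several ingredients are borrowed. The entropy $G$, and the device of making the mobility more degenerate to gain positivity, are due to Bernis and Friedman \cite{BF}. Discretizations of the thin-film equation that respect this entropy were designed in \cite{GR,ZB}. Positivity through a change of unknown appears in \cite{JM,JP} for the quantum drift-diffusion equation and in \cite{BDPS,J} for cross-diffusion systems. Closest to our scheme are the work of Egger \cite{E}, who shows that Galerkin approximations in entropy variables inherit the entropy identity, and that of Braukhoff, Perugia and Stocker \cite{BPS}, who derive existence for second-order cross-diffusion systems from a stabilized scheme of this kind. The inequalities in Section \ref{sec2} are known. Our contribution is the approximation of \eqref{pde} just described and the resulting short proof.

Section \ref{sec2} proves the inequalities, Section \ref{sec3} constructs and estimates the approximate solutions, and Section \ref{sec4} passes to the limit.

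\section{Functional Inequalities}\label{sec2}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and
$$X=\{\phi\in C^2(\ob):\nabla\phi\cdot\nu=0\ \mbox{a.e.\ on $\po$}\}.$$
With the norm of $C^2(\ob)$ this is a separable Banach space. It contains the constants and $C_c^\infty(\Omega)$. If $\phi\in X$ and $f$ is smooth near $\phi(\ob)$, then $f(\phi)\in X$.

The first inequality is classical \cite[Chapter 3]{G}. For functions in $X$ it follows from a volume comparison, in the spirit of the Alexandrov--Bakelman--Pucci method, which needs no smoothness of $\po$.

\begin{lem}\label{l21}
Every $v\in X$ satisfies $\io|\nabla^2v|^2dx\leq\io(\Delta v)^2dx$.
\end{lem}

\begin{proof}
For $s\in\mathbb{R}$ let $\Psi_s(x)=x+s\nabla v(x)$. For a.e.\ $x\in\po$ the point $\Psi_s(x)$ lies in a supporting hyperplane of $\Omega$, and so not in $\Omega$. By continuity, $\Psi_s(\po)\cap\Omega=\emptyset$ for all $s$. Hence $\Psi_s$, like the identity $\Psi_0$, has degree one at each point of $\Omega$, and $\Omega\subset\Psi_s(\Omega)$. For small $s$ the Jacobian is positive, and therefore
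$$|\Omega|\leq\io\det(I+s\nabla^2v)dx=|\Omega|+s\io\Delta v\,dx+\frac{s^2}{2}\io\left[(\Delta v)^2-|\nabla^2v|^2\right]dx+O(|s|^3).$$
Since $\io\Delta v\,dx=0$, the coefficient of $s^2$ is non-negative.
\end{proof}

The next lemma and its proof follow \cite[Lemma 2.2 and Corollary 2.1]{LX}, where credit is given to earlier work of Xu. The integration by parts is that of \cite{GST,JM}; see also \cite{MMS}.

\begin{lem}\label{l22}
If $\alpha\geq1$ and $u\in X$ is positive on $\ob$, then
\begin{align}
\io|\nabla\uat|^4dx&\leq\frac{9}{16}\io(\Delta\ua)^2dx,\label{quartic}\\
\io u^{\alpha-1}\Delta\ua\Delta u\,dx&\geq\frac{3-2\alpha}{\alpha^2}\io(\Delta\ua)^2dx.\label{coercive}
\end{align}
\end{lem}

\begin{proof}
Put $v=\ua\in X$ and $h=|\nabla v|^2/v=4|\nabla\uat|^2$. The function
$$\mbd(h\nabla v)=h\Delta v+\frac2v\nabla v\cdot\nabla^2v\nabla v-h^2$$
has integral zero. Thus $\|h\|_2^2\leq\|h\|_2(\|\Delta v\|_2+2\|\nabla^2v\|_2)$, and Lemma \ref{l21} gives $\|h\|_2\leq3\|\Delta v\|_2$. This is \eqref{quartic}. By the chain rule, $u^{\alpha-1}\Delta u=\frac1\alpha\Delta v-\frac{\alpha-1}{\alpha^2}h$. So the left side of \eqref{coercive} is at least $\left(\frac1\alpha-\frac{3(\alpha-1)}{\alpha^2}\right)\|\Delta v\|_2^2$, as claimed.
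\end{proof}

\section{The Approximate Problem}\label{sec3}

From now on (H1) and (H2) are in force. In particular $0<n<2$. The letter $c$ stands for positive constants independent of $j=1,2,\dots$.

With $G$ as in \eqref{G}, define for $s>0$
$$G_j(s)=G(s)+\frac1j\left(s^2+\frac1s\right),\qquad m_j(s)=\frac{1}{G_j''(s)}=\frac{1}{s^{-n}+\frac2j(1+s^{-3})}.$$
Then $m_j(s)\to s^n$ and $m_j'(s)\to ns^{n-1}$ locally uniformly on $(0,\infty)$. Since $m_j'=-m_j^2G_j'''$ and $0\leq-sG_j'''\leq3G_j''$, we have
\begin{equation}\label{m}
0<m_j(s)\leq s^n,\qquad0\leq m_j'(s)\leq3s^{n-1}.
\end{equation}
The function $G_j'(s)=\int_1^s\rho^{-n}d\rho+\frac1j(2s-s^{-2})$ is an increasing diffeomorphism of $(0,\infty)$ onto $\mathbb{R}$, and
\begin{equation}\label{growth}
|G_j'(s)|\leq3(s+s^{-2})\leq3(s^2+s^{-1})^2\leq3j^2G_j(s)^2.
\end{equation}

Next we choose the initial data and the Galerkin spaces. Replace $u_0$ by $1$ outside a large compact subset of $\Omega$ and mollify. By (H2), this yields smooth functions $u_{0j}$, equal to $1$ near $\po$, with $c^{-1}\leq u_{0j}\leq c$ and
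\begin{equation}\label{data}
u_{0j}\in X,\qquad u_{0j}\to u_0\ \mbox{in $L^1(\Omega)$},\qquad\io G_j(u_{0j})dx\leq c.
\end{equation}
The Gram--Schmidt process, applied to a countable dense subset of $X$, gives a sequence $e_1,e_2,\dots$ in $X$ that is orthonormal in $L^2(\Omega)$ and whose span is dense in $X$. It is complete in $L^2(\Omega)$ because $C_c^\infty(\Omega)\subset X$. Set
$$V_j=\operatorname{span}\{1,\ G_j'(u_{0j}),\ e_1,\dots,e_j\}\subset X.$$

The approximate problem is to find $w_j\in C^1([0,T];V_j)$ such that $u_j=(G_j')^{-1}(w_j)$ satisfies $u_j(\cdot,0)=u_{0j}$ and
\begin{equation}\label{gal}
\io\partial_tu_j\,\phi\,dx+\io u_j^{\alpha-1}\Delta u_j^\alpha\,\mbd\left[m_j(u_j)\nabla\phi\right]dx=0\qquad\mbox{for all $\phi\in V_j$ and all $t$.}
\end{equation}
By construction $u_j(\cdot,t)$ belongs to $X$ and is positive on $\ob$.

\begin{lem}\label{l31}
The approximate problem has a solution, and
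\begin{equation}\label{est}
\max_{0\leq t\leq T}\io u_j\,dx+\iot(\Delta u_j^\alpha)^2dxdt\leq c.
\end{equation}
\end{lem}

\begin{proof}
Let $y(t)$ be the coordinate vector of $w_j(\cdot,t)$ in a basis $\{\psi_i\}$ of $V_j$. Since $\partial_tu_j=m_j(u_j)\partial_tw_j$, the system \eqref{gal} has the form $M(y)y'=f(y)$. Here $M$ and $f$ are smooth for all $y$, and the matrix $M_{ik}=\io m_j(u_j)\psi_i\psi_k\,dx$ is positive definite. So there is a local solution starting from $G_j'(u_{0j})\in V_j$, and it can be continued as long as it stays bounded.

The choice $\phi=1$ shows that $\io u_j\,dx$ is constant. Now take $\phi=w_j=G_j'(u_j)$. Because $m_j(u_j)\nabla w_j=\nabla u_j$, we get
$$\frac{d}{dt}\io G_j(u_j)dx+\io u_j^{\alpha-1}\Delta u_j^\alpha\Delta u_j\,dx=0.$$
By \eqref{coercive} and \eqref{data}, on the interval of existence
\begin{equation}\label{entropy}
\io G_j(u_j(x,t))dx+\frac{3-2\alpha}{\alpha^2}\int_0^t\io(\Delta u_j^\alpha)^2dxds\leq c.
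\end{equation}
Together with \eqref{growth}, this gives $\io|w_j(x,t)|^{1/2}dx\leq cj$. On the finite-dimensional space $V_j$, the function $w\mapsto\io|w|^{1/2}dx$ is continuous, homogeneous of degree $\frac12$, and positive on the unit sphere. Its sublevel sets are therefore bounded. Hence $w_j$ exists on $[0,T]$, and \eqref{est} follows from \eqref{entropy} and the conservation of mass.
\end{proof}

To bring \eqref{gal} into the form \eqref{weak}, set
$$v_j=u_j^\alpha,\qquad z_j=u_j^{\frac\alpha2},\qquad a_j=\frac2\alpha m_j'(u_j)u_j^{\frac\alpha2},\qquad b_j=m_j(u_j)u_j^{\alpha-1}.$$
Expanding the divergence, we obtain
\begin{equation}\label{gal2}
\frac{d}{dt}\io u_j\phi\,dx+\io\Delta v_j\left(a_j\nabla z_j\cdot\nabla\phi+b_j\Delta\phi\right)dx=0\qquad\mbox{for all $\phi\in V_j$.}
\end{equation}

\begin{lem}\label{l32}
Let $q=2\alpha+\frac4N$. For some $\delta>0$,
$$\|u_j\|_{L^q(\Omega_T)}+\|\nabla z_j\|_{L^4(\Omega_T)}+\|v_j\|_{L^2(0,T;W^{2,2}(\Omega))}+\|a_j\|_{L^{4+\delta}(\Omega_T)}+\|b_j\|_{L^{2+\delta}(\Omega_T)}\leq c.$$
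\end{lem}

\begin{proof}
The bound on $\nabla z_j$ comes from \eqref{quartic} and \eqref{est}. Let $r=\frac2\alpha$ and $p=4+\frac{4r}{N}$. The Gagliardo--Nirenberg inequality \cite{N} on the Lipschitz domain $\Omega$, with interpolation parameter $\frac4p$, states that
$$\|z\|_p^p\leq c\|\nabla z\|_4^4\|z\|_r^{p-4}+c\|z\|_r^p\qquad\mbox{for $z\in W^{1,4}(\Omega)$.}$$
We have $z_j^r=u_j$ and $z_j^p=u_j^q$. Integrating in time and using \eqref{est}, we find $\iot u_j^q\,dxdt\leq c$.

In particular $v_j$ is bounded in $L^2(\Omega_T)$. So are its spatial derivatives up to order two, by \eqref{est}, Lemma \ref{l21} and the identity $\nabla v_j=2z_j\nabla z_j$. Finally, \eqref{m} gives
\begin{equation}\label{ab}
0\leq a_j\leq6u_j^{n+\frac\alpha2-1},\qquad0\leq b_j\leq u_j^{n+\alpha-1}.
\end{equation}
The condition on $n$ in (H1) says exactly that $0<4(n+\frac\alpha2-1)<q$, and it implies $0<2(n+\alpha-1)<q$. The last two bounds follow.
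\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec4}

Compactness is obtained by the classical argument of Friedrichs and Hopf for Galerkin approximations \cite{H}.

\begin{lem}\label{l41}
The set $\{u_j\}$ is precompact in $L^2(\Omega_T)$.
\end{lem}

\begin{proof}
We have $\nabla u_j=\frac2\alpha u_j^{1-\frac\alpha2}\nabla z_j$ and $0<4(1-\frac\alpha2)\leq2<q$. By Lemma \ref{l32} and H\"older's inequality, $u_j$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$.

Let $P_k$ be the orthogonal projection of $L^2(\Omega)$ onto the span of $e_1,\dots,e_k$. As $k\to\infty$, it tends to the identity uniformly on precompact subsets of $L^2(\Omega)$. By Rellich's theorem the unit ball of $W^{1,2}(\Omega)$ is such a subset. Hence
\begin{equation}\label{tail}
\lim_{k\to\infty}\sup_j\|u_j-P_ku_j\|_{L^2(\Omega_T)}=0.
\end{equation}
For fixed $i$ and all $j\geq i$ we may take $\phi=e_i$ in \eqref{gal2}. Lemma \ref{l32} then shows that the functions $t\mapsto\io u_je_i\,dx$ are bounded in $W^{1,1}(0,T)$, and so precompact in $L^2(0,T)$. Thus $\{P_ku_j\}_j$ is precompact in $L^2(\Omega_T)$ for each $k$. By \eqref{tail}, $\{u_j\}$ is totally bounded.
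\end{proof}

We now pass to the limit, taking subsequences without relabeling. We use a standard consequence of Vitali's theorem: on a set of finite measure, a sequence that is bounded in $L^p$, $1<p<\infty$, and converges a.e.\ also converges weakly in $L^p$ and strongly in $L^r$ for $1\leq r<p$.

By Lemma \ref{l41}, $u_j\to u$ in $L^2(\Omega_T)$ and a.e., for some $u\geq0$. Fatou's lemma gives $u\in L^q(\Omega_T)$. Put
$$v=\ua,\qquad z=\uat,\qquad a=\frac{2n}{\alpha}u^{n+\frac\alpha2-1},\qquad b=u^{n+\alpha-1}.$$
Then $a_j\to a$ and $b_j\to b$ a.e. Where $u>0$ this follows from the locally uniform convergence of $m_j$ and $m_j'$. Where $u=0$ it follows from \eqref{ab}, in which both exponents are positive. Lemma \ref{l32} and $q>2\alpha$ now yield
\begin{equation}\label{strong}
v_j\to v,\quad b_j\to b\quad\mbox{in $L^2(\Omega_T)$},\qquad z_j\to z,\quad a_j\to a\quad\mbox{in $L^4(\Omega_T)$},
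\end{equation}
and
\begin{equation}\label{weakconv}
v_j\rightharpoonup v\quad\mbox{in $L^2(0,T;W^{2,2}(\Omega))$},\qquad\nabla z_j\rightharpoonup\nabla z\quad\mbox{in $L^4(\Omega_T)$}.
\end{equation}
This proves (C1). It also proves (C2), because $v\mapsto\nabla v\cdot\nu$ is a bounded linear map from $L^2(0,T;W^{2,2}(\Omega))$ to $L^2(\Sigma_T)$.

Next we show that
\begin{equation}\label{flux}
a_j\nabla z_j\to a\nabla z\quad\mbox{strongly in $L^2(\Omega_T)$.}
\end{equation}
As in \cite{LX}, an integration by parts gives
$$\iot|\nabla(v_j-v)|^2dxdt=-\iot(v_j-v)\Delta(v_j-v)dxdt\to0.$$
We may thus assume that $\nabla z_j=\nabla v_j/(2z_j)\to\nabla v/(2z)=\nabla z$ a.e.\ on the set $E=\{u>0\}$. Being bounded in $L^2(E)$, the functions $|\nabla z_j-\nabla z|^2$ then tend to zero weakly in $L^2(E)$. Since $a^2$ belongs to $L^2(\Omega_T)$ and vanishes outside $E$, we conclude that $a(\nabla z_j-\nabla z)\to0$ in $L^2(\Omega_T)$. Also $(a_j-a)\nabla z_j\to0$ in $L^2(\Omega_T)$, by \eqref{strong} and Lemma \ref{l32}. Adding the two gives \eqref{flux}.

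Let $\xi=\sum_{i=1}^k\theta_i(t)e_i(x)$, where $\theta_i\in C^1[0,T]$ and $\theta_i(T)=0$. For $j\geq k$, equation \eqref{gal2} implies
$$-\iot u_j\,\partial_t\xi\,dxdt-\io u_{0j}\,\xi(x,0)dx+\iot\Delta v_j\left(a_j\nabla z_j\cdot\nabla\xi+b_j\Delta\xi\right)dxdt=0.$$
In the last integral $\Delta v_j$ converges weakly in $L^2(\Omega_T)$ by \eqref{weakconv}, and the other factor converges strongly by \eqref{strong} and \eqref{flux}. Letting $j\to\infty$ gives \eqref{weak} for such $\xi$.

Finally, let $\xi$ be any test function in (C3). Then $\partial_t\xi\in C([0,T];X)$, so it is a uniform limit of continuous, piecewise affine maps $\eta_l:[0,T]\to X$ whose values at the nodes lie in the span of the $e_i$. The functions $-\int_t^T\eta_l\,ds$ have the form just treated and converge to $\xi$ in $C^1([0,T];X)$. The left side of \eqref{weak} is continuous on this space, since $u$, $a\nabla z\,\Delta v$ and $b\,\Delta v$ are integrable on $\Omega_T$ and $u_0$ is integrable on $\Omega$. Hence (C3) holds, and Theorem \ref{thm} is proved.\qed

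\end{document}
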